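# Super-Horizon Memory of a Saturation Equation of State: An Inverse-Mass Law for the Primordial Black Hole Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluid that stiffens near a saturation density $\rho_{\rm sat}$ has a different primordial black hole (PBH) threshold from radiation. For the single-occupancy lattice gas, this shift has been reported as one numerical value and attributed to the low densities reached during collapse. We derive the shift analytically for the causal completion of that gas, and for any causal barotrope that tends regularly to radiation at low density. The leading effect arises before horizon entry. We prove from the full spherical Einstein–Euler equations, with an error bound, that the early epoch acts as one step of a nonlinear diffusion of the curvature profile. Under the standard one-mode description of radiation critical collapse, this gives
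$$\Delta\delta_c=\chi\,\alpha\,\frac{M_{\rm sat}}{M_H}+O\!\left[(M_{\rm sat}/M_H)^{3/2}\right],$$
where $M_H$ and $M_{\rm sat}$ are the horizon masses at entry and at saturation. The constant $\alpha$ is an explicit integral of the equation of state, increases with the pressure, and equals $0.131$ for the lattice gas. The constant $\chi$ depends only on the profile and on pure radiation. Published radiation fits give the estimate $\chi\approx0.7$ for a Gaussian. We also obtain the high-density response kernel, which falls as $\rho^{-3/2}$, and a window in which the radiation mass exponent survives.

## I. Introduction

The amplitude that a cosmological perturbation needs in order to form a black hole depends on the pressure of the surrounding matter. This dependence is usually evaluated between horizon entry and collapse. However, the perturbation has lived through every earlier epoch, including those in which matter was far from a radiation fluid. We ask how much of that history the threshold $\delta_c$ remembers.

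Bakhti [1] recently studied a lattice gas whose pressure stiffens toward a saturation density. From simulations he reported a shift $\Delta\delta_c=0.0047\pm0.0003$ and an unchanged critical exponent. He also wrote the shift as a linear-response integral, but did not compute its kernel. The dependence on the ratio of the horizon density to $\rho_{\rm sat}$, the only new dimensionless parameter of the model, was left open.

We determine this dependence when the ratio is small. One might expect a shift linear in the ratio, since that is the size of the pressure correction at horizon entry. The shift is in fact proportional to its square root. It is generated when the background passes through saturation and the perturbation is still far outside the horizon. Because gradients are small then, the dependence on the equation of state can be calculated in closed form, nonlinearly in both the amplitude and the stiffening.

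Three bodies of work are closest to ours.

First, thresholds for a varying equation of state have been estimated from instantaneous or averaged values of $p/\rho$ [2] and from a three-zone model [3]. They have also been computed numerically for specific thermal histories [4,5].

Second, the second-order gradient expansion is known for general barotropes [6–8]. It is also known that gradient terms can leave a permanent imprint on the curvature perturbation [9,10], an idea we borrow from inflationary cosmology. For linear equations of state, Anguige and Tod constructed the corresponding exact solutions [11].

Third, radiation critical collapse is described by the Evans–Coleman solution and its single unstable mode [12–14].

What we add is a matching theorem, with controlled error, between two different fluids, and the threshold law that follows from it. To our knowledge neither has appeared before. The matching theorem needs no assumption about collapse. The threshold law uses the one-mode description, as does the analysis in Ref. [1]. Only the numerical value of $\chi$ uses empirical fits. We report no simulations.

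Sec. II defines the fluids, and Sec. III reduces the field equations to two. Sec. IV derives the memory integral, and Sec. V proves the matching theorem. Sec. VI states and evaluates the threshold law. Sec. VII derives that law and treats the mass exponent, and Sec. VIII concludes. We set $G_N=c=1$.

## II. The Saturating Fluid

The lattice gas of Ref. [1], with its radiation-like stiffness parameter and its causal completion, is
$$
p=-\frac{\rho_{\rm sat}}3\ln\Big(1-\frac{\rho}{\rho_{\rm sat}}\Big)\quad\text{for }\rho\le\tfrac23\rho_{\rm sat},\qquad \frac{dp}{d\rho}=1\quad\text{for }\rho\ge\tfrac23\rho_{\rm sat}. \tag{1}
$$
We treat the larger class $p=\rho_{\rm sat}\mathcal P(\rho/\rho_{\rm sat})$ with the following properties:

- The function $\mathcal P$ is defined on $[0,\infty)$, and $\mathcal P'$ is Lipschitz with values in $[0,1]$.
- It is smooth near zero, with $\mathcal P(0)=0$ and $\mathcal P'(0)=1/3$.

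We write $w=p/\rho$ and $c_s^2=dp/d\rho$.

Define the following functions of the density:
$$
dN=-\frac{d\rho}{3(\rho+p)},\quad a=e^N,\quad H^2=\frac{8\pi\rho}3,\quad \lambda=\frac1{aH},\quad u=\frac\lambda a . \tag{2}
$$
In a flat Friedmann universe, $a$ is the scale factor and $\lambda$ the comoving Hubble radius. We normalize $a$ so that $u\to1$ as $\rho\to0$. Pure radiation then has $\lambda=a$. In general
$$
\frac{d\ln\lambda}{dN}=\frac{1+3w}2\in[\tfrac12,2]. \tag{3}
$$

Let $\ell=(3/8\pi\rho_{\rm sat})^{1/4}$. The function $u$ depends only on $a/\ell$, and
$$
w-\tfrac13,\ \ c_s^2-\tfrac13,\ \ u-1=O(\ell^4/a^4)\quad(a\ge\ell),\qquad \lambda=O(\ell)\quad(a\le\ell). \tag{4}
$$

The primordial perturbation is specified as usual by the limiting spatial metric $a^2[dr^2/(1-Kr^2)+r^2d\Omega^2]$ at the big bang. We take $K$ analytic in $r^2$, with $Kr^2<1$. If $Kr^2$ has a nondegenerate peak at $r_m$, the amplitude is $\delta=\frac23K(r_m)r_m^2$.

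The perturbation enters the horizon at density $\rho_H=3/(8\pi r_m^4)$, where the horizon mass is $M_H=r_m^2/2$. With $M_{\rm sat}=\ell^2/2$, our small parameter is
$$
\varepsilon=\frac{\rho_H}{\rho_{\rm sat}}=\Big(\frac\ell{r_m}\Big)^4=\Big(\frac{M_{\rm sat}}{M_H}\Big)^2 . \tag{5}
$$
Rescaling all lengths shows that, for a given shape and a given $\mathcal P$, the threshold depends only on $\varepsilon$.

## III. Theoretical Framework

### A. Misner–Sharp equations

Let $D_t$ and $D_r$ be the proper time and proper radial derivatives in the fluid frame. Let $R$ be the areal radius and $m$ the mass. The field equations are [15]
$$
\begin{aligned}
&D_tR=U,\qquad D_rR=\Gamma,\qquad \Gamma^2=1+U^2-2m/R,\\
&D_tm=-4\pi pR^2U,\qquad D_rm=4\pi\rho R^2\Gamma,\\
&3D_tN=\frac{D_rU}\Gamma+\frac{2U}R,\qquad D_tU=3c_s^2\Gamma D_rN-\frac m{R^2}-4\pi Rp .
\end{aligned} \tag{6}
$$
Here $N=N(\rho)$ is evaluated on the local density. Given the constraint and the equation for $D_tm$, the last equation is equivalent to $D_t\Gamma=3c_s^2UD_rN$.

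### B. Density as the time coordinate

We use $N$ and $r=R/a(\rho)$ as coordinates. The equation of state then enters only through known functions of time. Dots and primes denote $\partial_N$ and $\partial_r$. Put
$$
m=\tfrac{4\pi}3\rho R^3(1+\mu),\qquad \Gamma^2=1-kr^2,\qquad U=HRY,
$$
so that the constraint reads $Y^2=1+\mu-\lambda^2k$. The most general frame with $D_tR=U$ and $D_rR=\Gamma$ is
$$
D_t=\frac{HY}{1+\xi}\,(\partial_N+\xi r\partial_r),\qquad D_r=\frac\Gamma R\,[S\partial_N+(1-S)r\partial_r]. \tag{7}
$$

Let $E=3\mu+r\mu'$, $G=3(1+w)+E$ and $\theta=E/G$. The two mass equations and the equation for $\Gamma$ become
$$
\dot\mu=3w\mu-\xi G,\qquad (1+\xi)S=\theta,\qquad \dot k+\xi(2k+rk')=-\frac{6c_s^2\Gamma^2\theta}{r^2}. \tag{8}
$$

In the continuity equation we substitute
$$
D_r=\frac{\Gamma\theta}{U}D_t+\frac\Gamma R(1-\theta)r\partial_r,\qquad D_tU=\frac{3c_s^2\Gamma^2S}R-\frac{H^2R}2(1+3w+\mu).
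$$
The result is
$$
3Y^2-\frac{3c_s^2\lambda^2\Gamma^2\theta^2}{r^2}=(1+\xi)\Big[3Y^2+rYY'-\theta\Big(Y^2+rYY'+\frac{1+3w+\mu}2\Big)\Big].
$$
The inner parenthesis on the right equals $G/2-\lambda^2(k+rk'/2)$. Hence
$$
\xi=\frac{\Pi-3c_s^2\lambda^2\Gamma^2\theta^2/r^2}{3Y^2-\Pi},\qquad \Pi=\frac32\mu+\frac{\lambda^2rk'}2-\lambda^2\theta\Big(k+\frac{rk'}2\Big). \tag{9}
$$

To build in regularity at the centre, set $x=r^2$ and $\mu=\lambda xz$. Then $E=\lambda xZ$ with $Z=5z+2xz_x$, and $\xi=\lambda xX$ with
$$
X=\frac{\frac32z+\lambda k_x-\lambda^2Z(k+xk_x)/G-3c_s^2\lambda^3(1-kx)Z^2/G^2}{3Y^2-\Pi}.
$$
Equations (8) reduce to
$$
\dot k=\lambda f,\qquad \dot z+2z=\lambda g, \tag{10}
$$
where
$$
f=-2xX(k+xk_x)-\frac{6c_s^2(1-kx)Z}G,\qquad g=\frac{\frac32(1+w)z-XG}{\lambda}.
$$
This system is exact and has no remaining constraint. Appendix A shows that each of its solutions is an Einstein–Euler spacetime.

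At $\lambda=0$ we have $G=3(1+w)$, $3Y^2-\Pi=3$ and $X=z/2$. Thus $f$ and $g$ are holomorphic for small $\lambda$ on any bounded set of $(x,k,k_x,z,z_x)$, uniformly for $w,c_s^2\in[0,1]$. Under $\omega\equiv(\lambda,z,z_x)\to-\omega$, the function $f$ is odd and $g$ is even. Expanding in $\omega$,
$$
\begin{aligned}
f&=f_1+O(|\omega|^3),\qquad g=-(1+w)k_x+O(|\omega|^2),\\
f_1&=-x\big(z+\tfrac23\lambda k_x\big)(k+xk_x)-\frac{2c_s^2(1-kx)Z}{1+w}.
\end{aligned} \tag{11}
$$

### C. Long-wavelength solution

We impose $k\to K$ and $z\to0$ as $N\to-\infty$. At leading order, Eq. (10) gives
$$
z_1=-\tfrac23\lambda\Phi K_x,\qquad \dot\Phi+\frac{5+3w}2\Phi=\frac{3(1+w)}2 .
$$
This $\Phi$ is the familiar growth function [4,7]. Its bounded solution is
$$
\Phi=1-\frac1{a^3u(a)}\int_0^ab^2u(b)\,db. \tag{12}
$$

Integrating $\dot k=\lambda f_1(K,z_1)$ gives $k\simeq K+k_2$, with
$$
k_2=IV_1-JV_2,\qquad V_1=\tfrac23(1-Kr^2)\Big(K''+\frac{4K'}r\Big),\qquad V_2=\tfrac13K'(Kr^2)', \tag{13}
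$$
$$
I=\int_{-\infty}^N\frac{c_s^2\Phi\lambda^2}{1+w}\,dN,\qquad J=\int_{-\infty}^N\frac{(1-\Phi)\lambda^2}2\,dN .
$$
These two integrals are related by
$$
I+J=\frac{\Phi\lambda^2}{3(1+w)}. \tag{14}
$$
Both sides vanish initially, and their derivatives agree by Eq. (3) and $\dot w=-3(1+w)(c_s^2-w)$. For radiation, $\Phi=2/3$ and $I=J=a^2/12$.

## IV. Analytical Framework for the Shift

### A. The memory integral

By Eq. (12), $J=a^2/12-\mathcal A+o(1)$ at late times, where
$$
\boxed{\ \mathcal A=\int_0^\infty\frac{da}{2a^2}\int_0^ab^2\,[1-u(a)u(b)]\,db\equiv\alpha\,\ell^2 .\ } \tag{15}
$$
The constant $\alpha$ depends only on $\mathcal P$.

For $a\ge\ell$, Eq. (4) shows that the inner integral is $O(\ell^3)$. The integral therefore converges, and its tail beyond $a$ is $O(\ell^3/a)$. Likewise $\Phi=2/3+O(\ell^3/a^3)$. Equation (14) then gives $I=a^2/12+\mathcal A+O(\ell^3/a)$.

Let the subscript $0$ denote radiation with the same $K$. For $a\ge\ell$ we have found
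$$
k_2-k_{2,0}-\mathcal AV=O(\ell^3/a),\qquad z_1-z_{1,0}=O(\ell^3/a^2), \tag{16}
$$
where $V=V_1+V_2$, that is,
$$
\boxed{\ V[K]=\frac23(1-Kr^2)\Big(K''+\frac{4K'}r\Big)+\frac13K'(Kr^2)' .\ } \tag{17}
$$
All differences between the two fluids at this order decay, except for the constant $\mathcal AV$. This constant can be absorbed into the profile. The linear part of $V$ is two thirds of the radial Laplacian in five dimensions, so positive $\mathcal A$ diffuses the curvature.

### B. Dependence on the equation of state

*Sign and monotonicity.* From Eq. (2),
$$
\ln\frac{8\pi\rho a^4}3=-2\ln u=\int_0^\rho\frac{3w-1}{3(1+w)}\frac{d\rho}\rho . \tag{18}
$$
Raising $p(\rho)$ raises $a(\rho)$. It therefore raises $\rho(a)$ and lowers $u(a)$. By Eq. (15), $\mathcal A$ increases with the pressure. In particular, $\mathcal A>0$ for every fluid with $p\ge\rho/3$ other than radiation itself. For the lattice gas (1), Appendix B gives
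$$
\alpha\simeq0.131 . \tag{19}
$$

*A model-independent bound.* Suppose $w$ is constant above $\rho_{\rm sat}$ and equals $1/3$ below it. Then $u=(a/\ell)^{(3w-1)/2}$ for $a<\ell$, and Eq. (15) gives
$$
\alpha=\frac{3(3w-1)(1+w)}{4(1+3w)(5+3w)} .
$$
Comparison with $w=0$ and $w=1$ shows that any fluid of our class that is exactly radiation below $\rho_{\rm sat}$ obeys
$$
-\tfrac3{20}\le\alpha\le\tfrac3{32}. \tag{20}
$$

*Linear response.* To first order in $\Delta w=w-1/3$, we have $1-u(a)=\frac32\int_N^\infty\Delta w\,dN$ and $\mathcal A=\frac23\int_0^\infty a(1-u)\,da$. Using $\Delta c_s^2=\Delta w-\frac14\,d\Delta w/dN$ and integrating by parts,
$$
\mathcal A=\frac12\int\Delta w\,a^2\,dN=\frac{r_m^2}{12}\int\Delta c_s^2\,\Big(\frac{\rho_H}\rho\Big)^{1/2}\frac{d\rho}\rho . \tag{21}
$$
For the lattice gas, $\Delta c_s^2\simeq\rho/3\rho_{\rm sat}$ at low density. This grows faster than the weight decays, so the integral is dominated by $\rho\sim\rho_{\rm sat}$.

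## V. Control of the Gradient Expansion

We now show that the omitted terms are smaller than $\mathcal AV$. This must hold up to a fixed fraction of the horizon-crossing time, when the gradient corrections themselves are much larger than $\mathcal A$.

Set $r_m=1$, so that $\ell=\varepsilon^{1/4}$, and fix any finite range $0\le r\le r_0$. Norms are suprema over a complex neighbourhood of this range in $x$. We shrink the neighbourhood finitely many times, so that Cauchy's estimate also controls $x$-derivatives.

### A. Existence and stability

Let $\eta=\int_{-\infty}^N\lambda\,dN$. By Eq. (3), $\lambda/2\le\eta\le2\lambda$. For $W=(k,z)$, Eq. (10) and the initial conditions read
$$
k=K+\int_0^\eta f\,d\tilde\eta,\qquad z=\int_0^\eta e^{-2(N-\tilde N)}g\,d\tilde\eta . \tag{22}
$$

**Lemma.** *For $\eta\le\eta_1$, Eq. (22) has a unique bounded holomorphic solution, and $W-(K,0)=O(\eta)$. If a bounded holomorphic $W^*$ satisfies Eq. (22) up to a defect of norm at most $\Delta$, then $\|W-W^*\|\le C\Delta$ on a smaller neighbourhood. The constants $\eta_1>0$ and $C$ depend on the neighbourhoods and on the bounds for $K$ and $W^*$, but not on the equation of state.*

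*Proof.* Expand about a point $x_0$ in the variables $x-x_0$, $W-(K,0)$ and the $x$-derivative of the latter. The Taylor series of $f$ and $g$ have a common geometric majorant, independent of time and of the fluid. The kernels in Eq. (22) lie between $0$ and $1$. By induction, each component of each Picard iterate of $W-(K,0)$ is therefore majorized by the solution of
$$
\partial_\eta y=\frac{M}{1-(x-x_0+2y+2y_x)/\varrho},\qquad y|_{\eta=0}=0,
$$
for suitable constants $M$ and $\varrho$. This solution is analytic near $(0,x_0)$ by the Cauchy–Kovalevskaya theorem. Covering the range by finitely many discs bounds all the iterates uniformly.

By the mean value theorem, the difference $d=W-W^*$ satisfies $d=\text{defect}+Ld$. Here $L$ is a time integral of a first-order linear differential operator with bounded holomorphic coefficients. Shrink the neighbourhood by a total width $\sigma$ in $n$ equal steps. Cauchy's estimate and the $n$ ordered time integrals give
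$$
\|L^n\|\le\frac{(C\eta n/\sigma)^n}{n!}\le\Big(\frac{Ce\eta}\sigma\Big)^n .
$$
For small $\eta_1$ the Neumann series converges, which proves stability and uniqueness. The same estimate, applied to successive differences, shows that the Picard iterates converge. ∎

### B. Matching to radiation

**Theorem 1.** *Let $W$ be the solution with profile $K$ for a fluid of the class in Sec. II. Let $\bar W$ be the pure radiation solution with profile $\bar K=K+\mathcal AV[K]$. There is an $a_1>0$, independent of $\varepsilon$, such that on the slice $a=a_1$*
$$
\|W-\bar W\|\le C\varepsilon^{3/4} \tag{23}
$$
*for all sufficiently small $\varepsilon$.*

*Proof.* For either fluid write $k=K+\varphi$ and $z=z_1+\zeta$. Here $z_1$ and $k_2$ are built from that fluid and from the undeformed $K$. Equations (10) become
$$
\dot\varphi-\dot k_2=\Omega_k,\qquad \dot\zeta+2\zeta=\Omega_z, \tag{24}
$$
with
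$$
\Omega_k=\lambda[f(k,z)-f_1(K,z_1)],\qquad \Omega_z=\lambda[g(k,z)+(1+w)K_x].
$$

For $\bar W$, the Lemma gives $\bar z=O(a)$. Equation (11) then gives $\bar k-\bar K=O(a^2)$, and next $\bar z=-\frac49a\bar K_x+O(a^3)$. Since $\bar K-K=O(\ell^2)$,
$$
\bar\varphi=O(a^2+\ell^2),\qquad \bar\zeta=O(a^3+a\ell^2). \tag{25}
$$

Define a trial solution $W^*$ for the saturating fluid by
$$
\varphi^*=\bar\varphi+k_2-k_{2,0}-\mathcal AV,\qquad \zeta^*=\bar\zeta .
$$
It tends to $(K,0)$ as $N\to-\infty$. Its residual in Eq. (24) is exactly $\bar\Omega-\Omega^*$, which we estimate in two ranges.

*The range $a\le\ell$.* By Eqs. (4) and (25), $\varphi=O(\ell^2)$, $\zeta=O(\ell^3)$ and $\omega=O(\ell)$ for both fluids. Equation (11) gives $\Omega_k=O(\lambda\ell^3)$ and $\Omega_z=O(\lambda\ell^2)$. Since $\int\lambda\,dN=O(\ell)$ in this range, the integrated residual is $O(\ell^3)$.

*The range $\ell\le a\le a_1$.* Consider the quantities
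$$
\lambda/a,\quad z_1/a,\quad \varphi/a^2,\quad \zeta/a^3,\quad w,\quad c_s^2,
$$
together with their $x$-derivatives. They are bounded for both fluids. By the parity of $f$ and $g$, the ratios $\Omega_k/a^4$ and $\Omega_z/a^3$ are holomorphic functions of these quantities and of $a^2$, with bounded derivatives. By Eqs. (4) and (16), the quantities differ between the two fluids by $O(\ell^3/a^3)$. Hence
$$
\bar\Omega_k-\Omega_k^*=O(\ell^3a),\qquad \bar\Omega_z-\Omega_z^*=O(\ell^3).
$$
The first residual integrates over $N$ to $O(\ell^3)$. The second is integrated against $e^{-2(N-\tilde N)}$ and also gives $O(\ell^3)$.

The total defect is thus $O(\ell^3)$, and the Lemma yields $W-W^*=O(\ell^3)$. Finally, Eq. (16) gives $W^*-\bar W=O(\ell^3)$ at $a=a_1$. ∎

For small $a_1$ the slice is spacelike, because $D_rN/D_tN=\Gamma\theta/U=O(a_1^3)$. The values of $\rho$, $w$ and $c_s^2$ on it differ between the two fluids by a relative amount $O(\varepsilon)$. The theorem therefore compares the complete Cauchy data, with all their spatial derivatives.

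## VI. Results

### A. The threshold law

Consider a fixed shape $K_\delta=\delta\hat K$, with radiation threshold $\delta_c^{\rm rad}$. Let $\delta_c^{\rm rad}(t)$ be the critical value of the label $\delta$ for the deformed family $K_\delta+t\,r_m^2V[K_\delta]$, still evolved with pure radiation. Define
$$
\chi=\frac{d\delta_c^{\rm rad}(t)}{dt}\Big|_{t=0}. \tag{26}
$$

**Theorem 2.** *Assume the one-mode description of radiation collapse stated in Sec. VII A. Near $\delta_c^{\rm rad}$, collapse and dispersal of the saturating fluid are separated by an interval of width $O(\varepsilon)$. Every point $\delta_c$ of this interval satisfies*
$$
\boxed{\ \delta_c-\delta_c^{\rm rad}=\chi\,\alpha\,\varepsilon^{1/2}+O(\varepsilon^{3/4}).\ } \tag{27}
$$
*Moreover, there are positive constants $c_1,\dots,c_4$, independent of $\varepsilon$, such that*
$$
c_1\le\frac{M_{\rm BH}}{M_H(\delta-\delta_c)^\gamma}\le c_2\qquad\text{for}\quad c_3\varepsilon\le\delta-\delta_c\le c_4, \tag{28}
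$$
*where $\gamma\simeq0.356$ is the radiation exponent.*

The proof is given in Sec. VII. Three consequences of Eq. (27) are immediate.

First, one radiation calculation of $\chi$ fixes the leading shift for every fluid in the class. When $\chi\neq0$, the ratio of the shifts for two fluids tends to the ratio of their integrals (15), whatever the profile.

Second, Eq. (20) bounds the leading effect of unknown causal barotropic physics above a given density.

Third, Eq. (21) supplies the high-density part of the kernel left open in Ref. [1]. Writing $\Delta\delta_c=\int\mathcal K(\rho)\Delta c_s^2\,d\rho$, we have
$$
\mathcal K(\rho)\simeq\frac\chi{12}\,\frac{\rho_H^{1/2}}{\rho^{3/2}}\qquad(\rho\gg\rho_H). \tag{29}
$$

### B. Direction and size of the shift

Let $\kappa=Kr^2$, and let $q=-r_m^2\kappa''/4\kappa>0$ be evaluated at the peak. There $\kappa'=0$, so Eq. (17) gives $r_m^2V=\frac23(1-\kappa)(\kappa''-2\kappa/r_m^2)$. Under $K\to K+t\,r_m^2V$, the peak amplitude changes at the rate
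$$
\frac{d\delta}{dt}=-\frac43\,\delta\Big(1-\frac32\delta\Big)(1+2q)<0 . \tag{30}
$$
An early stiff epoch thus lowers the effective amplitude of every profile. Equivalently, a critical radiation profile $K_*$ corresponds to the critical profile $K_*-\mathcal AV[K_*]$ of the stiffer fluid, whose amplitude is larger.

The deformation also changes the shape, and this contributes to $\chi$. For the Gaussian, $\kappa=\kappa_my\,e^{1-y}$ with $y=r^2/r_m^2$, and
$$
\frac{r_m^2V}K=\frac23\,[4y-10+\kappa(8-2y)].
$$
Rescaling $r$ adds a multiple of $2-2y$ and does not affect the radiation threshold. We may therefore use
$$
\frac{d\ln\kappa}{dt}=\frac23\,[-6+\kappa(8-2y)]. \tag{31}
$$
At the radiation threshold $\delta_c^{\rm rad}=0.4977$ [1], we have $\kappa_m=0.747$ and $\kappa(8-2y)<4.7$. Up to a rescaling, the profile is lowered at every radius.

To estimate $\chi$ we use the empirical radiation fits of Ref. [16]. Equation (31) gives $d\ln\delta/dt=-4(1-\kappa_m)$ and $dq/dt=4\kappa_m$ (Appendix B). If the radiation threshold depends on the shape only through $q$, then
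$$
\chi\approx4\delta_c(1-\kappa_m)+4\kappa_m\frac{d\delta_c}{dq}=0.50+0.16=0.66 . \tag{32}
$$
Only the smaller term involves the fitted slope. Requiring instead a fixed volume-averaged compaction gives $\chi\approx0.72$.

Neither criterion is exact [17], and the spread between them is not a rigorous error bar. With Eq. (19), our estimate for the lattice gas and a Gaussian profile is
$$
\Delta\delta_c\approx0.09\,\frac{M_{\rm sat}}{M_H}. \tag{33}
$$

### C. Comparison with the reported shift

Reference [1] does not quote $\varepsilon$. Its runs stay below $0.06\,\rho_{\rm sat}$, so they begin after most of the memory integral has accumulated. For a start at density $\rho_i\ll\rho_{\rm sat}$, Eq. (21) estimates the remaining part as
$$
\frac{\mathcal A}{r_m^2}\sim\frac{\sqrt{\rho_i\rho_H}}{24\,\rho_{\rm sat}} .
$$
For the customary start at $aHr_m=10$, this is below $3\times10^{-5}$, far smaller than $0.0047$.

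The mass table of Ref. [1] also points to a much smaller shift. It lists lattice-gas black holes at five amplitudes below the quoted lattice threshold $0.5024$, down to $\delta=0.49798$. With the radiation threshold $0.49766\pm0.00013$, this limits the shift in those runs to less than $5\times10^{-4}$. We therefore do not regard $0.0047$ as established. A numerical test of Eq. (27) should start well above $\rho_{\rm sat}$ and vary $\varepsilon$.

## VII. Renormalization Group Analysis

Near threshold the collapse again reaches high densities. We must show that this second encounter with the stiffening does not overturn Eq. (27).

### A. The one-mode description

We assume the standard picture [12–14] in the following form. It rests on numerical evidence and mode analysis, and we do not prove it.

1. Near the Evans–Coleman solution, advancing by one unit of logarithmic self-similar time and rescaling defines a $C^2$ map on a Banach space of data. After the time-translation gauge mode is removed, the fixed point is hyperbolic. It has one expanding multiplier $e^{1/\gamma}$, with $1/\gamma\simeq2.81$.

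2. The critical radiation solution of our family reaches this neighbourhood by a finite stretch of regular evolution. That evolution is $C^2$ in the Cauchy data on a bounded range of $r$. The family crosses the stable manifold transversally.

3. Data that leave the neighbourhood on one side form a horizon of size comparable to the scale at exit. Data that leave on the other side disperse. These outcomes persist under small changes of the equation of state at the densities encountered. A relative change of size $\vartheta$ alters the maps above, and their first derivatives, by $O(\vartheta)$.

### B. Proof of Theorem 2

Choose coordinates $(F,s)$ with the fixed point at the origin, the stable manifold at $F=0$, and collapse at $F>0$. At step $j$ the length scale is of order $M_He^{-j}$. The density is then of order $\rho_He^{2j}$, and the equation of state differs from radiation by $O(\varepsilon e^{2j})$. While this is small,
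$$
\begin{aligned}
F_{j+1}&=F_j\big[e^{1/\gamma}+O(|F_j|+\|s_j\|)\big]+O(\varepsilon e^{2j}),\\
\|s_{j+1}\|&\le\nu\|s_j\|+O(F_j^2+\varepsilon e^{2j}),
\end{aligned} \tag{34}
$$
with $\nu<1$.

The stiffening thus grows along the flow. What matters is that it grows more slowly than the unstable mode, since $2<1/\gamma$. Choose $e^2<\Lambda<\Lambda_1<e^{1/\gamma}$, and take the neighbourhood small enough that the bracket in Eq. (34) exceeds $\Lambda_1$. Let $C$ bound the coefficient of the forcing term, and set $C_1=C/(\Lambda_1-\Lambda)$.

If $|F_0|\ge C_1\varepsilon$, induction shows that $F_j$ keeps its sign and that $|F_{j+1}|\ge\Lambda|F_j|$. Indeed, the forcing is at most
$$
C\varepsilon e^{2j}\le(\Lambda_1-\Lambda)\,|F_j|\,(e^2/\Lambda)^j . \tag{35}
$$
The orbit therefore leaves the neighbourhood at a step with $\Lambda^j=O(1/\varepsilon)$. Up to that step,
$$
\varepsilon e^{2j}=O(\varepsilon^{1-2/\ln\Lambda})\to0 .
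$$
So Eq. (34) remains valid throughout, $s_j$ stays small, and the outcome is that of radiation with the same sign of $F_0$. The threshold must satisfy $F_0=O(\varepsilon)$.

Let $\mathcal F[K]$ be the value of $F_0$ for pure radiation with profile $K$. By Theorem 1 and the assumptions above, the saturating fluid arrives with
$$
F_0=\mathcal F\big[K_\delta+\mathcal AV[K_\delta]\big]+O(\varepsilon^{3/4}). \tag{36}
$$
The estimates of Sec. V hold uniformly for complex $\delta$ near $\delta_c^{\rm rad}$, so Eq. (36) can be differentiated in $\delta$. By transversality, $\partial_\delta F_0$ is bounded away from zero. The set $|F_0|\le C_1\varepsilon$ is therefore an interval of width $O(\varepsilon)$. Expanding Eq. (36), with $\mathcal A/r_m^2=\alpha\varepsilon^{1/2}$ and the definition (26), gives Eq. (27).

For the mass, Eqs. (34) and (35) give
$$
\ln\frac{F_{j+1}}{F_j}=\frac1\gamma+O\big(|F_j|+\|s_j\|+(e^2/\Lambda)^j\big).
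$$
The sums of $|F_j|$ and of $\varepsilon e^{2j}$ up to exit are geometric and uniformly bounded. By Eq. (34), so is the sum of $\|s_j\|$. Exit therefore occurs at $j=-\gamma\ln F_0+O(1)$, and $M_{\rm BH}$ is comparable to $M_HF_0^\gamma$. For $\delta-\delta_c\ge c_3\varepsilon$ with $c_3$ large, $F_0$ is comparable to $\delta-\delta_c$. This gives Eq. (28). ∎

### C. Scope

The collapse phase moves the threshold by only $O(\varepsilon)$, which is why the super-horizon term dominates. Equation (27) is asymptotic. Its relative error is $O(\varepsilon^{1/4})$, so it makes no quantitative claim for $M_H\sim M_{\rm sat}$. It also presupposes that the profile was laid down at densities far above $\rho_{\rm sat}$.

Equation (28) says nothing about amplitudes within $O(\varepsilon)$ of threshold. For the uncompleted lattice gas, which lies outside our class, the power law cannot continue indefinitely. On a regular slice, $2m/R<1$ and hence $\Gamma>0$ inside the innermost sphere with $2m=R$. The cap $\rho<\rho_{\rm sat}$ then gives $m\le\frac{4\pi}3\rho_{\rm sat}R^3$ on that sphere, so $m\ge M_{\rm sat}$.

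## VIII. Conclusions and Future Directions

A saturating fluid changes the threshold of heavy primordial black holes mainly through what it does before horizon entry. We proved that its effect on the subsequent Cauchy data is the replacement $K\to K+\mathcal AV[K]$, up to $O(\varepsilon^{3/4})$. The integral $\mathcal A$ is explicit and monotone in the pressure.

Within the one-mode description of critical collapse, the threshold consequently returns to its radiation value as $1/M_H$. The coefficient splits into a matter factor and a profile factor. The radiation mass exponent persists down to amplitudes within $O(\varepsilon)$ of threshold.

The most useful next step is a direct measurement of $\chi$ from Eq. (26). This needs only an existing radiation code and would remove the empirical input from Eq. (33). Equation (15) can also be applied to softening transitions, for which $p\le\rho/3$ and $\mathcal A<0$. The $O(\varepsilon^{3/4})$ term and the extension beyond spherical symmetry remain to be worked out.

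## Appendix A: Recovering the Spacetime

Given a solution of Eq. (10), define $\xi$, $S$ and the frame (7) as in Sec. III B. The determinant of the frame is proportional to $1-\theta=3(1+w)/G\ne0$. Declaring the frame orthonormal, with areal radius $R=ar$, defines a metric. Reversing the algebra of Sec. III B gives Eqs. (6).

It remains to check the lapse equation and the momentum constraint. Write $[D_t,D_r]=b_1D_t-b_2D_r$, where $b_1$ is the acceleration and $b_2$ the radial expansion of the flow. Applying the commutator to $R$ gives
$$
b_1U-D_t\Gamma=b_2\Gamma-D_rU .
$$
Applying it to $m$, and using the continuity and Euler equations, gives
$$
p\,(b_1U-D_t\Gamma)+\rho\,(b_2\Gamma-D_rU)=0 .
$$
Since $\rho+p>0$, both parentheses vanish. Thus $b_1=-D_rp/(\rho+p)$ and $b_2=D_rU/\Gamma$, which are the remaining Misner–Sharp equations.

## Appendix B: Evaluation of the Constants

*Lattice gas.* Measure $\rho$ in units of $\rho_{\rm sat}$ and $a$ in units of $\ell$, so that $u=(\rho a^4)^{-1/2}$. At $\rho=2/3$, the integral (18) equals $0.1054$. The corresponding scale factor $a_c$ has $a_c^2=1.291$.

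On the stiff branch $a<a_c$, we have $\rho=0.1502+0.5164\,(a_c/a)^6$. Therefore
$$
u=\frac{1.078\,(a/a_c)}{\sqrt{1+0.2909\,(a/a_c)^6}} .
$$
Let $Q(a)=\int_0^ab^2u\,db$. Integrating the binomial series term by term gives $J(a_c)=0.0435$ and $Q(a_c)=0.3750$.

For $a>a_c$, the function $v=1-u$ has the expansion $v=a^{-4}/16+0.0228\,a^{-8}+\dots$, with $v(a_c)=0.0513$. This gives $\int_{a_c}^\infty av\,da\simeq0.0265$. Splitting Eq. (15) at $a_c$,
$$
\alpha=\Big[\frac{a_c^2}{12}-J(a_c)\Big]+\frac{a_c^3/3-Q(a_c)}{2a_c}+\frac23\int_{a_c}^\infty av\,da-\int_{a_c}^\infty\frac{v\,(a^3/3-Q)}{2a^2}\,da .
$$
Numerically, $\alpha\simeq0.0641+0.0502+0.0177-0.0005\simeq0.131$.

*Gaussian profile.* At the peak, the second and third derivatives of $\ln\kappa$ with respect to $\ln r$ are $-4$ and $-8$. The first and second derivatives of the right side of Eq. (31) are $-\frac83\kappa_m$ and $-\frac{64}3\kappa_m$. Hence
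$$
\frac{d\ln r_m}{dt}=-\frac23\kappa_m,\qquad \frac{dq}{dt}=-\frac14\Big(-\frac{64}3+\frac{16}3\Big)\kappa_m=4\kappa_m .
$$
The fit of Ref. [16] can be written as
$$
\delta_c(q)=\frac{2}{15}\Big[\int_0^1r^4e^{(1-r^{2q})/q}\,dr\Big]^{-1},
$$
and its slope at $q=1$ is $0.053$. This gives Eq. (32).

For the second estimate, the volume average of $\kappa$ inside $r_m$ is $\bar\kappa=0.818\,\kappa_m$. Including the motion of $r_m$, Eq. (31) gives $d\ln\bar\kappa/dt=\frac23(-6+5.11\,\kappa_m)=-1.456$. Holding $\bar\kappa$ fixed then requires $\chi\approx1.456\,\delta_c\approx0.72$.
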